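\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\OO{\mathcal O}
\newcommand\BB{\mathcal B}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\la{\lambda}
\newcommand\hP{\widehat P}
\newcommand\hB{\widehat B}
\newcommand\tP{\tilde P}
\DeclareMathOperator\Pic{Pic}

\title[Minkowski summands and the Gorenstein property]{Minkowski Summands and the Gorenstein Property of Marked Poset Polytopes}
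\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the pairs of markings for which marked chain-order polyhedra are Minkowski additive. We also determine all Minkowski summands of these polyhedra: each is, in a unique way, a combination of $0/1$-polytopes attached to connected pieces of the poset. This gives the Picard group and the nef cone of the associated toric variety. Together with a description of the facets, it leads to a characterization of the Gorenstein and the Gorenstein--Fano varieties in this family, for arbitrary marked posets.
\end{abstract}

\maketitle

\section*{Introduction}

The order polytope and the chain polytope of a finite poset go back to Stanley \cite{Sta86}. Ardila, Bliem and Salazar \cite{ABS11} extended both to posets in which some elements are marked by numbers, a setting that includes the Gelfand--Tsetlin and the Feigin--Fourier--Littelmann--Vinberg (FFLV) polytopes. Between these two extremes lie the marked chain-order polytopes $\OO_{C,O}(P,\la)$ of \cite{FF16,FFLP20}, one for each partition of the unmarked elements into chain elements $C$ and order elements $O$.

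Fang, Fourier and Pegel \cite{FFP20} proved two theorems about this family. The first is the Minkowski property
\[
\OO_{C,O}(P,\la+\mu)=\OO_{C,O}(P,\la)+\OO_{C,O}(P,\mu),
\]
together with its analogue for lattice points, under the hypothesis that no two marked elements are ordered oppositely by $\la$ and $\mu$. Special cases had appeared in \cite{SP02,JS14,Fou16,FF16,Peg18}. The second says that, for a regular marked poset, the polytope is reflexive up to translation exactly when the marking comes from a rank function. The hypothesis of the first theorem is not necessary, and both theorems concern only polytopes that are given by markings. They therefore leave open what the Minkowski summands are, and when the toric variety is Gorenstein or Fano.

These questions have been studied for markings with values $0$ and $1$. Higashitani, Padrol and Sanyal \cite{HPS26} recently showed that every $0/1$-polytope decomposes uniquely into indecomposable polytopes, and that the order and chain polytopes of connected posets are indecomposable. For toric varieties of order polytopes, the Picard group was computed by Friedl \cite{Fri15}, and the Gorenstein ones were characterized by Herzog, Mohammadi and Page \cite{HMP19}, extending work of Hibi \cite{Hib87}. For general markings, Fourier \cite{Fou16} studied indecomposability of marked chain polytopes with respect to sums of markings. The Gelfand--Tsetlin varieties are treated in \cite{BCKS00}. In this paper we answer the questions for all marked posets and all partitions.

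Our first result is an exact criterion (Theorem~\ref{thm:criterion}). The Minkowski property holds if and only if no two \emph{linked} marked elements are ordered oppositely by $\la$ and $\mu$, where being linked is a connectivity condition read off from $\la+\mu$. The lattice point version is equivalent to the same condition.

The second and main result describes all summands (Theorem~\ref{thm:summands}). Call \emph{blocks} the connected components of the subposets on which an order-preserving extension of $\la$ can take a given generic value. Each block $B$ has a $0/1$-polytope $Q_B$. We show that the weak Minkowski summands of $\OO_{C,O}(P,\la)$ are exactly the translates of the sums $\sum_B c_BQ_B$, that the coefficients are unique, and that lattice points decompose accordingly. In particular, the nef cone of the toric variety is generated by a basis of the Picard group, and multiplication of sections is surjective for any two nef divisors.

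The third result is that the toric variety is Gorenstein if and only if the marked poset is \emph{locally ranked} (Theorem~\ref{thm:gorenstein}). In that case we compute the anticanonical class in the basis of blocks. This decides whether the variety is Fano, which can happen even if the poset is not ranked. The reflexivity theorem of \cite{FFP20} is the special case in which the poset is regular and the given polarization is anticanonical. On the way we find the facets of all marked chain-order polytopes. For regular marked posets this gives the facet description conjectured in \cite[Conjecture~8.2]{FFLP20} and proved there in the ranked case.

Section~\ref{sec:prelim} presents marked chain-order polyhedra as projections of marked order polyhedra. Section~\ref{sec:minkowski} contains the results on Minkowski sums. Section~\ref{sec:toric} treats the toric varieties, and ends with examples showing that two natural extensions of the main result are false.

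\section{Preliminaries}\label{sec:prelim}

We write $Q^\Z$ for the set of lattice points of a polyhedron $Q$, and $c\,Q^\Z$ for the Minkowski sum of $c$ copies of $Q^\Z$. Posets are finite, $\prec$ denotes a covering relation, and connectedness refers to the comparability graph.

\subsection{Marked Chain-Order Polyhedra}

Fix a poset $P$ and a partition $P=P^*\sqcup C\sqcup O$ with $\min(P)\subseteq P^*$, and put $\tP=C\sqcup O$. Elements of $P^*$ are called \emph{marked}. A \emph{marking} is an order-preserving map $\la\colon P^*\to\R$.

\begin{definition}[\cite{FFLP20}]\label{def:mcop}
The \emph{marked chain-order polyhedron} $\OO_{C,O}(P,\la)$ consists of the points $y\in\R^P$ with $y|_{P^*}=\la$, with $y_p\ge0$ for $p\in C$, and with
\[
L_\gamma(y):=y_{p_0}+y_{p_1}+\dots+y_{p_k}-y_{p_{k+1}}\le0
\]
for all saturated chains $\gamma=(p_0,\dots,p_{k+1})$, $k\ge0$, whose two ends lie outside $C$ and whose other elements lie in $C$.
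\end{definition}

The same inequality follows for such chains that are not saturated, by refining the chain and cutting it at the elements outside $C$. For $C=\varnothing$ we obtain the \emph{marked order polyhedron} $\OO(P,\la)$ of order-preserving extensions of $\la$. If $\la$ is integral, $\OO(P,\la)$ is the convex hull of its lattice points, as its constraint matrix is totally unimodular.

An element of $C$ lying below no element of $P^*\sqcup O$ only contributes a direct factor $\R_{\ge0}$, whatever the marking is. We delete these elements and assume from now on that \emph{no maximal element of $P$ lies in $C$}. This is automatic in the bounded case $\max(P)\subseteq P^*$.

\subsection{Lifts}

Let $\hP$ be the poset obtained by replacing each $p\in C$ by a chain $p^-\prec p^+$. For $p\notin C$ we put $p^-=p^+=p$, and for $p<q$ in $P$ we have $p^+<q^-$. Write $x_p^\pm$ for the coordinates of $x\in\R^{\hP}$, and define $\pi\colon\R^{\hP}\to\R^P$ by
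\[
\pi(x)_p=x_p^+-x_p^-\quad(p\in C),\qquad \pi(x)_p=x_p\quad(p\notin C).
\]
We call $x$ a \emph{lift} of $\pi(x)$.

Let $E$ be a set of pairs $(p,q)$ with $p<q$, called \emph{edges}, such that every $q\in C$ is the upper end of an edge. A \emph{path} is a chain $\gamma=(p_0,\dots,p_{k+1})$ with ends outside $C$, with all other elements in $C$, and with all $(p_i,p_{i+1})\in E$. For $\delta\in\R^E$ let $\delta(\gamma)$ be the sum of $\delta$ over the edges of $\gamma$. Note that
\begin{equation}\label{eq:telescope}
L_\gamma(\pi(x))=\sum_{i=0}^k\bigl(x^+_{p_i}-x^-_{p_{i+1}}\bigr).
\end{equation}

The following longest path argument is standard. It underlies the transfer maps of \cite{Sta86,ABS11,FFLP20} and the extended formulation for comparability graphs in \cite{Yan91}.

\begin{lemma}\label{lem:lift}
A point $y\in\R^P$ satisfies $L_\gamma(y)\le\delta(\gamma)$ for all paths $\gamma$ if and only if it has a lift $x$ with $x_p^+-x_q^-\le\delta_{pq}$ for all edges $(p,q)$. If $y$ and $\delta$ are integral, $x$ can be chosen integral.
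\end{lemma}

\begin{proof}
One direction is \eqref{eq:telescope}. For the other, go upwards through $P$ and put, for $q\in C$,
\[
x_q^-=\max_{(p,q)\in E}(x_p^+-\delta_{pq}),\qquad x_q^+=x_q^-+y_q .
\]
The inequalities for edges ending in $C$ hold by construction. If $(p,q)$ is an edge with $q\notin C$, follow maximizing edges downwards from $p$ until leaving $C$. This gives a path $\gamma$ with $x_p^+-x_q^--\delta_{pq}=L_\gamma(y)-\delta(\gamma)\le0$.
\end{proof}

Taking all pairs as edges and $\delta=0$, we get
\begin{equation}\label{eq:projection}
\OO_{C,O}(P,\la)=\pi\bigl(\OO(\hP,\la)\bigr),
\end{equation}
and the same holds for lattice points when $\la$ is integral.

\subsection{Slices}

Fix a marking $\la$. For $p\in P$ let
\[
l_p=\max\{\la(a)\mid a\in P^*,\ a\le p\},\qquad u_p=\min\{\la(b)\mid b\in P^*,\ b\ge p\},
\]
where $\min\varnothing=\infty$, and let $I_p=[l_p,u_p]\subseteq\R$. Both $l$ and $u$ are order-preserving. Choose a marked $a_p\le p$ with $\la(a_p)=l_p$ and, if $u_p<\infty$, a marked $b_p\ge p$ with $\la(b_p)=u_p$. For marked $p$ we take $a_p=b_p=p$. The \emph{slice} at $s\in\R$ is the convex subposet
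\[
P_s=\{p\in P\mid s\in I_p\}.
\]
Unless stated otherwise, edges and paths now refer to
\[
E=\{(p,q)\mid p<q,\ l_q\le u_p\},
\]
the set of comparable pairs lying in a common slice. Every element of $C$ is the upper end of an edge and the lower end of an edge, so every edge lies on a path.

The inequalities $x_p^+\le x_q^-$ for $(p,q)\in E$, together with $x_p^-\le x_p^+$ and $x|_{P^*}=\la$, force $x_p^\pm\in I_p$. Hence they define $\OO(\hP,\la)$, and by Lemma~\ref{lem:lift} we may use paths in place of saturated chains in Definition~\ref{def:mcop}. An edge $(p,q)$ is \emph{tight} at $x$ if $x_p^+=x_q^-$, and a path is tight if all its edges are.

\begin{lemma}\label{lem:testpoint}
For each $s\in\R$ there is a point $x(s)\in\OO(\hP,\la)$ with the following properties.
\begin{enumerate}
\item An edge $(p,q)$ lies on a path that is tight at $x(s)$ if $p,q\in P_s$, and also if $p$ is marked and $l_q>s$.
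\item If $p\in P_s$ is neither minimal nor maximal in $P_s$, then $x(s)_p^-=x(s)_p^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v_p$ be the point of $I_p$ nearest to $s$. Then $v\in\OO(P,\la)$, and $v_p=s$ exactly for $p\in P_s$. Define $x=x(s)$ by
\[
x_p^-=\max_{q<p}v_q\ \text{ if $p\in C$, $v_p\le s$},\qquad
x_p^+=\min_{q>p}v_q\ \text{ if $p\in C$, $v_p\ge s$},
\]
and let all remaining coordinates $x_p^\pm$ equal $v_p$. Clearly $x_p^-\le v_p\le x_p^+$. Let $p<q$. If $v_p<s$, then $x_p^+=v_p\le x_q^-$. If $v_q>s$, then $x_p^+\le v_q=x_q^-$. Otherwise $v_p=v_q=s$ and $x_p^+=s=x_q^-$. This proves $x\in\OO(\hP,\la)$ and (2). It also shows that the edges in (1) are tight.

If $q\in C$ and $v_q\ge s$, choose $q'>q$ with $v_{q'}=x_q^+$. Either $v_{q'}>s$ or $v_q=v_{q'}=s$, and in both cases $x_{q'}^-=v_{q'}$. So $(q,q')$ is a tight edge, and again $v_{q'}\ge s$. Thus we can go upwards from $q$ along tight edges until we leave $C$. Dually, we can go downwards from any $p\in C$ with $v_p\le s$. This proves (1).
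\end{proof}

\begin{lemma}\label{lem:rigid}
Let $y=\pi(x(s))$, $\delta\in\R^E$ and $z\in\R^P$. Suppose that $L_\gamma(z)\le\delta(\gamma)$ for all paths, with equality whenever $L_\gamma(y)=0$. Suppose also that $z_p\ge0$ for $p\in C$, with equality whenever $y_p=0$. Let $x$ be a lift of $z$ as in Lemma~\ref{lem:lift}. Then $x_p^+-x_q^-=\delta_{pq}$ for the edges in Lemma~\ref{lem:testpoint}(1), and there are $\theta_p\in\{x_p^-,x_p^+\}$, $p\in P_s$, with
\[
\theta_p-\theta_q=\delta_{pq}\qquad\text{for all $p<q$ in $P_s$.}
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:telescope}. Put $\theta_p=x_p^+$ if $p$ is minimal in $P_s$, and $\theta_p=x_p^-$ otherwise. For $p<q$ in $P_s$ we have $\theta_q=x_q^-$. We also have $\theta_p=x_p^+$, because $x_p^-=x_p^+$ by Lemma~\ref{lem:testpoint}(2) if $p$ is not minimal.
\end{proof}

\subsection{Weak Minkowski Summands}

A polyhedron $R$ with the same recession cone as $Q$ is a \emph{summand} of $Q$ if $Q=R+R'$ for some polyhedron $R'$. It is a \emph{weak summand} if it is a summand of $\tau Q$ for some $\tau>0$. We use two standard facts.

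\begin{lemma}\label{lem:weak}
Let $R$ be a weak summand of $Q=\{y\mid f_i(y)\le \beta_i\text{ for all }i\}$.
\begin{enumerate}
\item For each $y\in Q$ there is a $z\in R$ such that every linear form maximized on $Q$ at $y$ is maximized on $R$ at $z$.
\item $R=\{y\mid f_i(y)\le\max_Rf_i\text{ for all }i\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write $\tau y=z+z'$ with $z\in R$ and $z'\in R'$. A linear form $f$ bounded above on $R$ attains its maximum on $Q$ at some point $y$. It is then a nonnegative combination of the $f_i$ with $f_i(y)=\beta_i$. By (1), $\max_Rf$ is the same combination of the numbers $\max_Rf_i$. This gives (2).
\end{proof}

\section{Minkowski Sums and Summands of Marked Chain-Order Polyhedra}\label{sec:minkowski}

In this section we abbreviate $Q(\la)=\OO_{C,O}(P,\la)$. These polyhedra all have the recession cone $Q(0)$. They satisfy $Q(\tau\la)=\tau Q(\la)$ for $\tau>0$ and $Q(\la)+Q(\mu)\subseteq Q(\la+\mu)$.

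\subsection{A Criterion for the Minkowski Property}

\begin{definition}
Let $\nu$ be a marking. For $a\in P^*$ let $N_a$ be the connected component of $a$ in the slice $P_{\nu(a)}$ of $(P,\nu)$. Two marked elements $a,b$ are \emph{$\nu$-linked} if some element of $N_a$ is comparable or equal to some element of $N_b$.
\end{definition}

\begin{theorem}\label{thm:criterion}
For any two markings $\la$ and $\mu$, the following are equivalent:
\begin{enumerate}[label=\roman*)]
\item $\OO_{C,O}(P,\la+\mu)=\OO_{C,O}(P,\la)+\OO_{C,O}(P,\mu)$;
\item $(\la(a)-\la(b))(\mu(a)-\mu(b))\ge0$ for all $(\la+\mu)$-linked $a,b\in P^*$.
\end{enumerate}
If $\la$ and $\mu$ are integral, these are also equivalent to
\begin{enumerate}[label=\roman*),resume]
\item $\OO^\Z_{C,O}(P,\la+\mu)=\OO^\Z_{C,O}(P,\la)+\OO^\Z_{C,O}(P,\mu)$.
\end{enumerate}
In particular, for polytopes the Minkowski property does not depend on the partition $\tP=C\sqcup O$.
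\end{theorem}

\begin{proof}
Put $\nu=\la+\mu$. Intervals, slices, edges and linking refer to $\nu$. Condition iii) implies i) by taking convex hulls.

\emph{Assume ii).} For $a\in P^*$ let $g_a(s)=\max\{\la(a),s-\mu(a)\}$. Both $g_a(s)$ and $s-g_a(s)$ are nondecreasing, and this property passes to minima of such functions. If $a,b$ are linked and $\nu(a)\le\nu(b)$, then $\la(a)\le\la(b)$ and $\mu(a)\le\mu(b)$. Therefore
\begin{equation}\label{eq:g}
g_a(s)\le g_b(s)\ \text{ for } s\le\nu(a),\qquad g_b(s)\le g_a(s)\ \text{ for } s\ge\nu(b).
\end{equation}
For $p\in P$ let $A_p=\{a\in P^*\mid p\in N_a\}$ and $f_p=\min_{a\in A_p}g_a$. The set $A_p$ contains $a_p$, and it contains $b_p$ if $u_p<\infty$. If $p$ is marked, every $a\in A_p$ is linked to $p$ and has $\nu(a)=\nu(p)$, so $f_p(\nu(p))=\la(p)$.

Let $p<q$. We claim that $f=\min\{f_p,f_q\}$ agrees with $f_p$ on $I_p$ and with $f_q$ on $I_q$. If $b\in A_q\setminus A_p$, then $\nu(b)\ge l_q\ge l_p$ and $\nu(b)\notin I_p$, so $\nu(b)>u_p=\nu(b_p)$. As $b_p$ and $b$ are linked, \eqref{eq:g} gives $g_{b_p}\le g_b$ on $I_p$. Dually, if $a\in A_p\setminus A_q$, then $\nu(a)<l_q$ and $g_{a_q}\le g_a$ on $I_q$. This proves the claim.

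Given $x\in\OO(\hP,\nu)$, define $x'$ by $(x')_p^\pm=f_p(x_p^\pm)$. By the claim, $x'$ and $x-x'$ are both order-preserving. Hence $x'\in\OO(\hP,\la)$ and $x-x'\in\OO(\hP,\mu)$. If $\la$, $\mu$ and $x$ are integral, so is $x'$. Now \eqref{eq:projection} yields i) and iii).

\emph{Assume i).} We first show that
\begin{equation}\label{eq:equal}
\text{$a,b$ linked and $\nu(a)=\nu(b)$}\quad\Longrightarrow\quad\la(a)=\la(b).
\end{equation}
Let $s=\nu(a)$, so that $a$ and $b$ lie in one component of $P_s$. Write $\pi(x(s))=z+z'$ with $z\in Q(\la)$ and $z'\in Q(\mu)$. Each inequality $L_\gamma\le0$ or $y_p\ge0$ holds at $z$ and at $z'$, so it is an equality at $z$ if it is one at $z+z'$. Lemma~\ref{lem:rigid} with $\delta=0$ gives a function $\theta$ that is constant on the components of $P_s$ and agrees with $\la$ on marked elements. This proves \eqref{eq:equal}.

Next let $\nu_\tau=\la+\tau\mu$ for $0<\tau<1$. We have
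\[
Q(\nu_\tau)+Q((1-\tau)\mu)\subseteq Q(\nu)=Q(\la)+Q(\tau\mu)+Q((1-\tau)\mu).
\]
Comparing support functions shows that i) also holds for the pair $(\la,\tau\mu)$.

Suppose that ii) fails. After exchanging $\la$ and $\mu$ if necessary, there are linked pairs with $\nu(a)\le\nu(b)$ and $\la(a)>\la(b)$. By \eqref{eq:equal}, each of them has $\nu(a)<\nu(b)$, so $\nu_\tau(a)=\nu_\tau(b)$ for exactly one $\tau\in(0,1)$. Choose such a pair $(a,b)$ with $\tau$ as large as possible. Then $\nu(a')\le\nu(b')$ implies $\nu_\tau(a')\le\nu_\tau(b')$ for all linked $a',b'$.

If $p\in N_a$ and $a'\le p$ is marked, then $a'$ is linked to $a$ and $\nu(a')\le\nu(a)$. Hence $\nu_\tau(a')\le\nu_\tau(a)$. The dual statement holds for marked elements above $p$. So $N_a$ lies in the slice of $(P,\nu_\tau)$ at $\nu_\tau(a)$, and likewise for $b$. Thus $a$ and $b$ are $\nu_\tau$-linked. Applying \eqref{eq:equal} to $(\la,\tau\mu)$ gives $\la(a)=\la(b)$, a contradiction.
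\end{proof}

The hypothesis of \cite[Theorem~2.10]{FFP20} is that the inequality in ii) holds for \emph{all} pairs of marked elements. This is stronger than ii) even when $\tP$ is connected.

\begin{example}
Let $P$ have the covering relations $a\prec p\prec a'$, $p\prec q\prec b$ and $p\prec q'\prec b'$. On the marked elements $(a,a',b,b')$ put $\la=(0,1,2,1)$ and $\mu=(0,1,1,2)$. Only $b$ and $b'$ are ordered oppositely. They are not linked, since $N_b=\{q,b\}$ and $N_{b'}=\{q',b'\}$. So the Minkowski property holds.
\end{example}

\subsection{Blocks}

For the rest of the section fix $\la$ and put $Q=Q(\la)$.

\begin{definition}
A \emph{block} is a connected component of a slice $P_s$ with $s\notin\la(P^*)$. Let $\BB$ be the set of blocks. For $B\in\BB$ put
\begin{align*}
\alpha_B&=\max\{u_q\mid q\notin B,\ q<p\text{ for some }p\in B\},\\
\beta_B&=\min\{l_q\mid q\notin B,\ q>p\text{ for some }p\in B\},
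\end{align*}
and $m_B=\beta_B-\alpha_B$. The block is \emph{bounded} if $\beta_B<\infty$.
\end{definition}

Blocks are connected convex subposets of $\tP$. If $Q$ is a polytope, all blocks are bounded.

\begin{lemma}\label{lem:blocks}
A block $B$ is a component of $P_s$ if and only if $\alpha_B<s<\beta_B$. If $l_p<u_p$, the intervals $[\alpha_B,\beta_B]$ with $p\in B$ subdivide $I_p$. For an edge $(p,q)$, a block $B\ni p$ misses $q$ if and only if $\beta_B\le l_q$, and a block $B\ni q$ misses $p$ if and only if $\alpha_B\ge u_p$.
\end{lemma}

\begin{proof}
Let $B$ be a component of $P_s$, and let $q\notin B$ lie below an element of $B$. Then $l_q\le s$ and $q\notin P_s$, so $u_q<s$. Together with the dual argument this gives $\alpha_B<s<\beta_B$.

Conversely, let $\alpha_B<s<\beta_B$. No element outside $B$ that is comparable to an element of $B$ lies in $P_s$. Considering $a_p$ and $b_p$ shows that $l_p\le\alpha_B$ and $\beta_B\le u_p$ for $p\in B$. So $B$ is a component of $P_s$.

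The other claims follow, because the component of $p$ in $P_s$ contains a comparable element $q$ exactly when $q\in P_s$.
\end{proof}

For a block $B$ let $\hB\subseteq\hP$ consist of the elements $p^\pm$ with $p\in B$, and set
\[
Q_B=\pi\bigl(\{x\colon\hB\to[0,1]\mid x\text{ order-preserving}\}\bigr)\subseteq\R^P,
\]
where functions are extended by zero. This is a $0/1$-polytope of dimension $|B|$ containing the origin. It is the order polytope of $B$ if $B\subseteq O$, and the chain polytope of $B$ if $B\subseteq C$.

A \emph{weight} is a family $c=(c_B)_{B\in\BB}$ with $c_B\in\R_{\ge0}$ for bounded blocks and $c_B=\infty$ for the others. It is \emph{integral} if its finite entries are integers. We put $\infty\,Q_B=\bigcup_n n\,Q_B$ and $\infty\,Q_B^\Z=\bigcup_n n\,Q_B^\Z$. For an edge $(p,q)$ and for $p\in P_s$ define
\[
\delta^c_{pq}=\sum_{B\ni p,\ B\not\ni q}c_B,\qquad
\theta^c_p(s)=\sum_{B\ni p,\ \beta_B\le s}c_B .
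\]
Only bounded blocks occur in these sums. By Lemma~\ref{lem:blocks},
\begin{equation}\label{eq:theta}
\theta^c_p(s)-\theta^c_q(s)=\delta^c_{pq}\qquad\text{for $p<q$ in $P_s$.}
\end{equation}
Finally, for $\delta\in\R^E$ let
\[
R(\delta)=\{y\in\R^P\mid y|_{P^*}=0,\ y|_C\ge0,\ L_\gamma(y)\le\delta(\gamma)\text{ for all paths }\gamma\}.
\]

\begin{proposition}\label{prop:sum}
For every weight $c$ we have $R(\delta^c)=\sum_Bc_BQ_B$, and the maximum of $L_\gamma$ on this polyhedron is $\delta^c(\gamma)$ for every path $\gamma$. If $c$ is integral, then $R(\delta^c)^\Z=\sum_Bc_BQ_B^\Z$.
\end{proposition}

\begin{proof}
As $B$ is convex, at most one edge of a path $\gamma$ leaves $B$. By \eqref{eq:telescope}, the maximum of $L_\gamma$ on $Q_B$ is $0$ if no edge leaves $B$, and at most $1$ otherwise. If $(p,q)$ leaves $B$, the value $1$ is attained at the indicator function of the filter of $\hB$ generated by $p^+$. So the maximum of $L_\gamma$ on $\sum c_BQ_B$ is $\delta^c(\gamma)$, and in particular $\sum c_BQ_B\subseteq R(\delta^c)$.

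Let $y\in R(\delta^c)$ and choose a lift $x$ by Lemma~\ref{lem:lift}. The edges $(a_p,p)$ and $(p,b_p)$ give
\[
0\le x_p^-\le x_p^+\le\sum_{B\ni p}c_B ,
\]
where the right side is $\infty$ if $u_p=\infty$. Define $x^B\colon\hB\to[0,c_B]$ by
\[
(x^B)_p^\pm=\min\bigl\{c_B,\ \max\{0,\ x_p^\pm-\theta^c_p(\alpha_B)\}\bigr\}.
\]
The intervals of length $c_B$ starting at $\theta_p^c(\alpha_B)$, for $B\ni p$, are consecutive and the first starts at $0$. Hence $x=\sum_Bx^B$. For $p<q$ in $B$, the inequality $x_p^+-x_q^-\le\delta^c_{pq}$ and \eqref{eq:theta} give
\[
x_p^+-\theta^c_p(\alpha_B)\le x_q^--\theta^c_q(\alpha_B).
\]
So $x^B$ is order-preserving and $\pi(x^B)\in c_BQ_B$.

If $y$ and $c$ are integral, we may take $x$ integral. Then $x^B$ is the sum of the indicator functions of the filters $\{x^B\ge j\}$, $1\le j\le c_B$.
\end{proof}

By Lemma~\ref{lem:blocks} we have $\delta^m_{pq}=l_q-l_p$. Let $y^0_p=l_p$ for $p\notin C$ and $y^0_p=0$ for $p\in C$. Then $L_\gamma(y^0)=-\delta^m(\gamma)$, and therefore
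\begin{equation}\label{eq:decomp}
Q=y^0+R(\delta^m)=y^0+\sum_{B\in\BB}m_BQ_B .
\end{equation}
This is the decomposition of \cite[Theorem~2.8]{FFP20} with each summand split into connected pieces; compare also \cite{Fou16}. We now show that it accounts for all summands.

\subsection{Classification of the Summands}

Throughout this subsection let $R$ be a weak summand of $Q$, translated so that $\min_Ry_p=0$ for all $p\in P$. The marked coordinates are constant on $R$, so they vanish. For a path $\gamma$ put $h(\gamma)=\max_RL_\gamma$. The first step replaces these numbers by data on edges.

\begin{lemma}\label{lem:edges}
There is a unique $\delta\in\R^E$ that vanishes on edges with marked lower end and satisfies $h(\gamma)=\delta(\gamma)$ for all paths $\gamma$. It is integral if $h$ is.
\end{lemma}

\begin{proof}
Let $\bar p$ be the sequence $(a_p,p)$ if $p\in C$, and the sequence $(p)$ otherwise. Any $\delta$ as in the statement must satisfy
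\begin{equation}\label{eq:delta}
\delta_{pq}=
\begin{cases}
h(\bar p\,q)&\text{if }q\notin C,\\
h(\bar p\,q\,\eta)-h(\bar q\,\eta)&\text{if }q\in C,
\end{cases}
\end{equation}
where $\eta=(q_1,\dots,q_j)$ is any sequence for which $\bar q\,\eta$ is a path. This gives uniqueness and integrality.

We claim that the second expression does not depend on $\eta$. If $u_q<\infty$ we compare $\eta$ with $\eta'=(b_q)$, and if $u_q=\infty$ we compare it with an arbitrary $\eta'$. Put $q_0=q$, $M=\max\la(P^*)$ and $w_i=\min\{u_{q_i},M\}$. Let $x$ be the smallest order-preserving function on $\hP$ with $x_{p'}^\pm\ge l_{p'}$ for all $p'\in P$ and with
\[
x_p^+\ge l_q,\qquad x_{q_i}^+\ge w_i\quad(0\le i<j).
\]
None of these lower bounds exceeds the corresponding value of $u$, so $x\in\OO(\hP,\la)$. We have $x_p^-=l_p$ if $p\in C$. Using $l_{q_{i+1}}\le w_i$, we also have
\[
x_p^+=x_q^-=l_q,\qquad x_{q_i}^+=x_{q_{i+1}}^-=w_i\quad(0\le i<j).
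\]
If $u_q<\infty$, then $x_q^+=\la(b_q)$. If $u_q=\infty$, then $x$ equals $M$ at $q^+$ and everywhere above it. In both cases all four paths in the identity
\[
L_{\bar pq\eta}+L_{\bar q\eta'}=L_{\bar pq\eta'}+L_{\bar q\eta}
\]
are tight at $x$. By Lemma~\ref{lem:weak}(1), the four forms are maximized at a common point of $R$. So $h$ satisfies the same identity, which proves the claim.

Define $\delta$ by \eqref{eq:delta}. It vanishes when $p$ is marked, by the normalization of $R$. For a path $\gamma=(p_0,\dots,p_{k+1})$ let $\gamma_i=\bar p_i\,p_{i+1}\cdots p_{k+1}$, so that $\gamma_0=\gamma$. Then $h(\gamma_i)-h(\gamma_{i+1})=\delta_{p_ip_{i+1}}$ for $i<k$, and $h(\gamma_k)=\delta_{p_kp_{k+1}}$. Summing gives $h(\gamma)=\delta(\gamma)$.
\end{proof}

The second step follows $R$ along the points $x(s)$. The idea of controlling a summand through a chain of faces comes from McMullen's indecomposability criterion \cite{McM87}, which is applied to order polytopes in \cite{HPS26}.

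\begin{theorem}\label{thm:summands}
The weak Minkowski summands of $Q=\OO_{C,O}(P,\la)$ are exactly the polyhedra
\[
z+\sum_{B\in\BB}c_BQ_B
\]
with $z\in\R^P$ and $c$ a weight, and the polyhedron determines $z$ and $c$. It is a summand of $Q$ if and only if $c_B\le m_B$ for all $B$. It is a lattice polyhedron if and only if $z$ and $c$ are integral, and then its set of lattice points is $z+\sum_Bc_BQ_B^\Z$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:sum} and \eqref{eq:decomp}, the polyhedra in the statement are weak summands, and they are summands if $c\le m$. The polyhedron $\sum c_BQ_B$ contains $0$ and lies in the nonnegative orthant, so $z$ is the vector of coordinatewise minima. It therefore suffices to consider a normalized weak summand $R$. Take $\delta$ from Lemma~\ref{lem:edges}. By Lemma~\ref{lem:weak}(2) we have $R=R(\delta)$.

\emph{Construction of $c$.} For $s\in\la(P^*)$, apply Lemma~\ref{lem:weak}(1) to $\pi(x(s))$. The resulting point of $R$ satisfies the hypotheses of Lemma~\ref{lem:rigid}. We obtain a function $\theta(s)$ on $P_s$ with
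\begin{equation}\label{eq:potential}
\theta_a(s)=0\ \text{ for marked $a\in P_s$},\qquad\theta_p(s)-\theta_q(s)=\delta_{pq}\ \text{ for $p<q$ in $P_s$}.
\end{equation}
Since $\delta$ vanishes on $(a_p,p)$, we have $\theta_p(l_p)=0$ for all $p$. A bounded block $B$ is connected and lies in both $P_{\alpha_B}$ and $P_{\beta_B}$. Hence
\[
c_B=\theta_p(\beta_B)-\theta_p(\alpha_B)
\]
does not depend on $p\in B$. For any edge $(p,q)$, Lemma~\ref{lem:blocks} gives
\[
\delta_{pq}=\theta_p(l_q)-\theta_q(l_q)=\theta_p(l_q)-\theta_p(l_p)=\sum_{B\ni p,\ \beta_B\le l_q}c_B=\delta^c_{pq}.
\]

\emph{Nonnegativity.} Let $B$ be bounded. Choose $p\in B$ and $q>p$ with $q\notin B$ and $l_q=\beta_B$. Then $(p,q)$ is an edge and $\theta_p(\beta_B)=\delta_{pq}$. Let $x$ be the lift in Lemma~\ref{lem:rigid} for $s=\alpha_B$. We have $x_q^-=0$. This is clear if $q$ is marked. Otherwise it holds because $l_q>s$, so that $(a_q,q)$ is one of the edges in Lemma~\ref{lem:testpoint}(1). Thus
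\[
\theta_p(\alpha_B)\le x_p^+\le x_q^-+\delta_{pq}=\theta_p(\beta_B).
\]
So $c$, extended by $\infty$ on unbounded blocks, is a weight, and $R=\sum c_BQ_B$ by Proposition~\ref{prop:sum}.

\emph{Uniqueness and integrality.} Inside $P_{\beta_B}$, the block $B$ is connected to a marked element through $p<q\ge a_q$. Dually, it is connected to a marked element inside $P_{\alpha_B}$. Therefore \eqref{eq:potential} determines $\theta(\alpha_B)$ and $\theta(\beta_B)$ on $B$, as integer combinations of entries of $\delta$. If $R$ is a lattice polyhedron, it follows that $c$ is integral. The converse and the description of the lattice points follow from Proposition~\ref{prop:sum}.

Suppose that $R=\sum c'_BQ_B$ for a weight $c'$. Then $\delta=\delta^{c'}$ by Proposition~\ref{prop:sum} and the uniqueness in Lemma~\ref{lem:edges}. By \eqref{eq:theta}, the functions $\theta^{c'}(s)$ solve \eqref{eq:potential}. Hence $c_B=\theta^{c'}_p(\beta_B)-\theta^{c'}_p(\alpha_B)=c'_B$ for every bounded block.

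Finally, let $Q=R+R'$. Adding the recession cone of $Q$ to $R'$ makes $R'$ a weak summand. By uniqueness, the weights of $R$ and $R'$ add up to $m$. So $c\le m$.
\end{proof}

\begin{corollary}\label{cor:unique}
If $Q$ is a polytope, its cone of weak summands modulo translations is simplicial, with rays spanned by the $Q_B$. Up to translations and collecting homothetic summands, \eqref{eq:decomp} is the only decomposition of $Q$ into indecomposable polytopes. Any two lattice weak summands $R,R'$ of $Q$ satisfy $(R+R')^\Z=R^\Z+(R')^\Z$. \qed
\end{corollary}

\begin{remark}
For the Gelfand--Tsetlin poset marked by $\la_1\ge\dots\ge\la_n$, there is one block for each $i$ with $\la_i>\la_{i+1}$, namely an $i\times(n-i)$ rectangle. So the summands of the FFLV polytope of highest weight $\la$ are precisely the translates of the FFLV polytopes of those real weights $\mu$ for which $\mu$ and $\la-\mu$ are dominant. The same holds for every other partition $C\sqcup O$.
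\end{remark}

\section{The Gorenstein Property and Reflexivity}\label{sec:toric}

Now let $\max(P)\subseteq P^*$ and let $\la$ be integral. An unmarked element with $l_p=u_p$ can be marked by this value, which only affects a constant coordinate. So we assume that $l_p<u_p$ for all $p\in\tP$. By \eqref{eq:decomp}, $Q=\OO_{C,O}(P,\la)$ is then a full-dimensional lattice polytope in $\R^{\tP}$. Let $X$ be the complex toric variety of its normal fan.

We use the following facts from \cite[Chapters~4, 6 and 8]{CLS11}. Invariant Cartier divisors on $X$ correspond to integral piecewise linear functions on the fan, and principal ones to linear functions. Nef divisors correspond to support functions of lattice weak summands of $Q$, whose lattice points index a basis of global sections. Every piecewise linear function is a difference of support functions of two weak summands. The ample cone is the interior of the nef cone. The divisor $-K_X$ is $\Q$-Cartier (resp.\ Cartier) if and only if some piecewise linear function (resp.\ some integral one) equals $1$ on all primitive outer facet normals. Finally, the polytope of an ample divisor is a translate of a reflexive polytope if and only if the divisor is linearly equivalent to $-K_X$.

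Let $D_B$ be the divisor of $Q_B$. Theorem~\ref{thm:summands} translates as follows.

\begin{corollary}\label{cor:pic}
The classes of the $D_B$, $B\in\BB$, form a basis of $\Pic(X)$. The divisor $\sum c_BD_B$ is nef if and only if all $c_B\ge0$, and ample if and only if all $c_B>0$. For any two nef Cartier divisors $D,D'$, the multiplication map $H^0(X,D)\otimes H^0(X,D')\to H^0(X,D+D')$ is surjective. \qed
\end{corollary}

\subsection{Facets}

\begin{definition}\label{def:essential}
An edge $(p,q)$ is \emph{essential} if one of the following holds:
\begin{enumerate}
\item $p,q\in\tP$, $p\prec q$ and $l_q<u_p$;
\item $p\in P^*$, $q\in\tP$, and $l_{p'}<l_q$ for all unmarked $p'<q$;
\item $p\in\tP$, $q\in P^*$, and $u_{q'}>u_p$ for all unmarked $q'>p$.
\end{enumerate}
A path is essential if all its edges are.
\end{definition}

\begin{proposition}\label{prop:facets}
Every unmarked element is the upper end of an essential edge and the lower end of an essential edge. The facets of $Q$ are defined by $y_p\ge0$ for $p\in C$ and by $L_\gamma\le0$ for the essential paths $\gamma$.
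\end{proposition}

\begin{proof}
Let $x\in\R^{\hP}$ extend $\la$, satisfy $x_p^-\le x_p^+$ for all $p$, and satisfy $x_p^+\le x_q^-$ for all essential edges. Let $q\in\tP$. Either $(a_q,q)$ is essential, or there is a maximal unmarked $p<q$ with $l_p=l_q$. In the latter case $l_q<u_p$. Whenever $p<q$ and $l_q<u_p$, every $p'\in[p,q]$ has $l_{p'}<u_{p'}$ and so is unmarked. Hence $p\prec q$, and $(p,q)$ is essential.

This proves the first claim and, by induction, that $x_q^-\ge l_q$. Dually $x_q^+\le u_q$. So $x_p^+\le x_q^-$ holds whenever $u_p\le l_q$. It also holds when $p<q$ and $l_q<u_p$, since a saturated chain from $p$ to $q$ then consists of essential edges. Thus $x\in\OO(\hP,\la)$. By Lemma~\ref{lem:lift} for the set of essential edges, the listed inequalities define $Q$.

Let $\gamma=(p_0,\dots,p_{k+1})$ be essential. Choose $w_0<\dots<w_k$ with $w_i\in I_{p_i}\cap I_{p_{i+1}}$ as follows. If $p_i$ or $p_{i+1}$ is marked, $w_i$ is its marking. Otherwise $w_i=l_{p_{i+1}}+(i+1)\varepsilon$ for a small $\varepsilon>0$, which is interior to both intervals. Extend $\la$ to a marking $\la'$ on $\hP$ by giving $p_i^+$ and $p_{i+1}^-$ the value $w_i$. Let $x$ be a relative interior point of $\OO(\hP,\la')$.

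Two comparable elements have the same value under $x$ only if they lie in an interval $[\xi,\zeta]$ of $\hP$ with $\la'(\xi)=\la'(\zeta)$. Indeed, otherwise they are separated by the extension of $\la'$ that is as large as possible on the filter generated by the upper element and as small as possible elsewhere. There are three kinds of such intervals with $\xi<\zeta$.
\begin{itemize}
\item If $\xi,\zeta\in P^*$, the interval lies in $P^*$.
\item If $\xi,\zeta\notin P^*$, it is a covering relation $p_i^+\prec p_{i+1}^-$.
\item If only $\xi$ is in $P^*$, then $p_0\in P^*$ and $\zeta=p_1^-$. By Definition~\ref{def:essential}(2), the rest of the interval lies in $P^*$. The case in which only $\zeta$ is in $P^*$ is dual.
\end{itemize}
Hence $x_p^-<x_p^+$ for all $p\in C$. The essential edges tight at $x$ are those of $\gamma$, up to replacing a marked end by another of the same value. Such a replacement does not change the inequality $L_\gamma\le0$ on $\R^{\tP}$. So this is the only listed inequality that is an equality at $\pi(x)$, and it defines a facet.

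For $y_p\ge0$, mark $p^-$ and $p^+$ by one interior point of $I_p$ and argue in the same way.
\end{proof}

Following \cite{Peg18}, $(P,\la)$ is \emph{regular} if $p\prec q$, $a\le q$ and $p\le b$, with $a,b\in P^*$, imply $a=b$ or $\la(a)<\la(b)$.

\begin{corollary}\label{cor:regular}
If $(P,\la)$ is regular, the essential edges are the covering relations of $P$. For every partition $\tP=C\sqcup O$, the inequalities in Definition~\ref{def:mcop} then correspond bijectively to the facets of $Q$.
\end{corollary}

\begin{proof}
Regularity excludes covering relations between marked elements. It implies $l_p<u_p$ on $\tP$, and $l_q<u_p$ for unmarked $p\prec q$. If $a\prec q$ with $a$ marked, then all other marked elements below $q$ have smaller marking. No unmarked $p'<q$ lies above $a$, so $(a,q)$ is essential, and it is the only edge from $P^*$ to $q$. Conversely, let $(a,q)$ be an essential edge with $a$ marked, and let $a\prec p'\le q$. Then $p'$ is unmarked and $l_{p'}=l_q$, so $p'=q$. Edges with marked upper end are treated dually. Now apply Proposition~\ref{prop:facets}.
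\end{proof}

Integrality of $\la$ was not used in this subsection.

\subsection{The Anticanonical Class}

\begin{definition}
The marked poset $(P,\la)$ is \emph{locally ranked} if for each $s\in\la(P^*)$ there is a function $r_s\colon P_s\to\Z$ that vanishes on marked elements and satisfies $r_s(q)=r_s(p)+1$ for all essential edges $(p,q)$ in $P_s$. In this case we put
\[
\kappa_B=r_{\alpha_B}(p)-r_{\beta_B}(p)\qquad(p\in B\in\BB).
\]
\end{definition}

The covering relations inside a block are essential and connect it, so $\kappa_B$ does not depend on $p$. By the next theorem and Corollary~\ref{cor:pic}, it does not depend on the choice of the $r_s$ either.

\begin{theorem}\label{thm:gorenstein}
For any partition $\tP=C\sqcup O$, the following are equivalent:
\begin{enumerate}[label=\roman*)]
\item $X$ is $\Q$-Gorenstein;
\item $X$ is Gorenstein;
\item $(P,\la)$ is locally ranked.
\end{enumerate}
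In this case $-K_X\sim\sum_B\kappa_BD_B$. In particular, $X$ is Gorenstein--Fano if and only if $(P,\la)$ is locally ranked and all $\kappa_B>0$. Then $\sum_B\kappa_BQ_B$ is, up to translation, the unique reflexive polytope with the normal fan of $Q$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:summands}, the piecewise linear functions on the normal fan are
\[
H(f)=\sum_Bc_B\max_{Q_B}f-f(z),\qquad c\in\R^\BB,\ z\in\R^{\tP},
\]
and $H$ is integral exactly when $c$ and $z$ are. Extend $z$ by zero on $P^*$, and define $\delta^c$ and $\theta^c$ by the same formulas as before. The facet normals in Proposition~\ref{prop:facets} are primitive. By Proposition~\ref{prop:sum}, $H$ equals $1$ on all of them if and only if $z_p=1$ for $p\in C$ and $\delta^c(\gamma)-L_\gamma(z)=1$ for all essential paths $\gamma=(p_0,\dots,p_{k+1})$. Given the first condition, the second reads
\[
z_{p_{k+1}}-z_{p_0}=\sum_{i=0}^k\bigl(1-\delta^c_{p_ip_{i+1}}\bigr).
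\]
This holds for all essential paths if and only if $z|_{P\setminus C}$ extends to a function $\rho$ on $P$ with
\begin{equation}\label{eq:rho}
\rho|_{P^*}=0,\qquad\rho_q-\rho_p=1-\delta^c_{pq}\quad\text{for all essential edges }(p,q).
\end{equation}
Indeed, $\rho_p$ for $p\in C$ is obtained by summing along an initial segment of an essential path up to $p$. The result does not depend on the segment, since all such segments can be completed by the same final segment.

Assume i), so that \eqref{eq:rho} has a real solution $(c,\rho)$. By \eqref{eq:theta}, the functions $r_s(p)=\lfloor\rho_p-\theta^c_p(s)\rfloor$ show that $(P,\la)$ is locally ranked.

Assume iii), and put $c=\kappa$ and $\rho_p=r_{l_p}(p)$. For an essential edge $(p,q)$, Lemma~\ref{lem:blocks} gives
\[
\delta^\kappa_{pq}=r_{l_p}(p)-r_{l_q}(p)=\rho_p-(\rho_q-1).
\]
So \eqref{eq:rho} has an integral solution with $c=\kappa$. This proves ii) and the formula for $-K_X$. Clearly ii) implies i). The remaining claims follow from Corollary~\ref{cor:pic}.
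\end{proof}

\begin{corollary}\label{cor:reflexive}
For an integer $j\ge1$, the polytope $jQ$ is a translate of a reflexive polytope if and only if $j\la$ extends to a function $r\colon P\to\Z$ that increases by one along each essential edge.
\end{corollary}

\begin{proof}
The first condition says that \eqref{eq:rho} has an integral solution with $c=jm$. Since $\delta^{jm}_{pq}=j(l_q-l_p)$, the substitution $r=\rho+jl$ turns this into the second condition.
\end{proof}

For regular $(P,\la)$ and $j=1$, Corollaries~\ref{cor:regular} and~\ref{cor:reflexive} give back \cite[Theorem~3.4]{FFP20}.

\subsection{Examples and Counter-Examples}

The first example shows that Fano varieties occur beyond the ranked case.

\begin{example}
Let $\tP$ consist of the two chains $p\prec q_1\prec q_2\prec p'$ and $p\prec q'_1\prec q'_2\prec q'_3\prec p'$. Add four marked elements, named by their values, with $0\prec p\prec1$ and $2\prec p'\prec3$. This marked poset is regular and not ranked. Each slice $P_0,\dots,P_3$ has a tree as its Hasse diagram and contains one marked element, so $(P,\la)$ is locally ranked. The blocks are
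\[
\tP\setminus\{p'\},\qquad\{q_1,q_2\},\qquad\{q'_1,q'_2,q'_3\},\qquad\tP\setminus\{p\},
\]
with $m=(1,1,1,1)$ and $\kappa=(2,1,2,2)$. For every partition, $X$ is therefore a Gorenstein--Fano variety of dimension $7$ and Picard rank $4$. Its anticanonical polytope is not given by any regular marking of $P$.
\end{example}

One might hope that $(Q(\la)+Q(\mu))^\Z=Q(\la)^\Z+Q(\mu)^\Z$ for all integral markings, whether or not they satisfy Theorem~\ref{thm:criterion}. This is true for $C=\varnothing$, because $\OO(P,\la)\cap(y-\OO(P,\mu))$ is defined by a totally unimodular system. It is false for marked chain polytopes.

\begin{example}
Let $\tP=C$ have the relations $p\prec q_i\prec p'$ for $1\le i\le4$. Give each unmarked element its own marked lower cover and its own marked upper cover, with the following values:
\[
\begin{array}{c|cccccc}
&p&q_1&q_2&q_3&q_4&p'\\\hline
\la&0,1&1,1&0,2&0,1&1,2&1,2\\
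\mu&0,1&0,2&1,1&1,2&0,1&1,2
\end{array}
\]
The all-ones vector in $\R^{\tP}$ is the sum of the points
\[
(\tfrac12,0,1,\tfrac12,\tfrac12,\tfrac12)\in Q(\la),\qquad(\tfrac12,1,0,\tfrac12,\tfrac12,\tfrac12)\in Q(\mu).
\]
Let $y+y'$ be any decomposition of it with $y\in Q(\la)$ and $y'\in Q(\mu)$. Then $y'_{q_1}=y_{q_2}=1$, and the chains $p\prec q_i\prec p'$ for $i=1,2$ give $y_p+y_{p'}=1$. The inequalities $y_p+y_{q_3}\le1$ and $y'_{q_3}+y'_{p'}\le1$ give $y_p\le y_{p'}$. In the same way $q_4$ gives $y_{p'}\le y_p$. So $y_p=\frac12$, and there is no integral decomposition.
\end{example}

Finally, consider the continuous family of \cite{FFLP20}, now with real markings. For $t\in[0,1]^{\tP}$, the polytope $\OO_t(P,\la)$ is the image of $\OO(P,\la)$ under the map $\varphi_t$ that fixes the marked coordinates and has $\varphi_t(w)_p=w_p-t_p\max_{q\prec p}w_q$ for $p\in\tP$. The marked chain-order polytopes are those with $t\in\{0,1\}^{\tP}$. Our criterion extends to this family, but the classification of summands does not.

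\begin{proposition}
For every $t\in[0,1]^{\tP}$, the equality $\OO_t(P,\la+\mu)=\OO_t(P,\la)+\OO_t(P,\mu)$ is equivalent to condition ii) of Theorem~\ref{thm:criterion}.
\end{proposition}

\begin{proof}
Form $\hP$ with $C=\{p\mid t_p>0\}$. Let $\pi_t(x)_p=x_p^+-t_px_p^-$, where $t_p=0$ on $P^*$. We claim that $\OO_t(P,\la)=\pi_t(\OO(\hP,\la))$. A point $\varphi_t(w)$ is the image of the point $x$ with $x^+=w$ and $x_p^-=\max_{q\prec p}w_q$ for $p\in C$. Conversely, given $x\in\OO(\hP,\la)$, solve $\varphi_t(w)=\pi_t(x)$ recursively for $w$. For non-minimal $p$ put $M_p=\max_{q\prec p}w_q$, so that $w_p=x_p^+-t_p(x_p^--M_p)$. By induction $M_p\le x_p^-$ and $M_p\le w_p\le x_p^+$. Hence $w\in\OO(P,\la)$, which proves the claim.

The proof of Theorem~\ref{thm:criterion} now applies unchanged, except for \eqref{eq:equal}. Write $\pi_t(x(s))=\pi_t(x'+x'')$ with $x'\in\OO(\hP,\la)$ and $x''\in\OO(\hP,\mu)$. The difference $d=x'+x''-x(s)$ vanishes outside $C$ and has $d_p^+=t_pd_p^-$ on $C$. It satisfies $d_p^+\le d_q^-$ for the edges tight at $x(s)$. Going upwards along a tight path gives $d\ge0$ at the entries $p^+,q^-$ of its edges, and going downwards gives $d\le0$ there.

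So $x'+x''$ is constant on $S=\{p^+,q^-\mid p<q\text{ in }P_s\}$. As $x'$ and $x''$ are order-preserving, $x'$ is constant on each component of $S$. Distinct marked elements that are connected in $P_s$ are connected in $S$, and \eqref{eq:equal} follows.
\end{proof}

\begin{example}
Take $0\prec p\prec q\prec3$, $1\prec q$ and $p\prec2$, with marked elements named by their values. There are three blocks. For $t_p=0$ and $t_q=\frac12$, the polytope $\OO_t(P,\la)$ is the hexagon
\[
0\le y_p\le2,\qquad\tfrac12\max\{1,y_p\}\le y_q\le3-\tfrac12\max\{1,y_p\}.
\]
Its cone of weak summands modulo translations has dimension $6-2=4$. So Theorem~\ref{thm:summands} fails for this $t$.
\end{example}

\end{document}
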